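\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Loops for an indefinite concave-convex Neumann problem]{Loops of non-negative solutions for an indefinite concave-convex Neumann problem: the full subcritical range and generic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$-\Delta u=\lambda b(x)u^{q-1}+a(x)u^{p-1}\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\n}=0\ \text{ on }\partial\Omega,$$
where $1<q<2<p$, the weights $a,b$ are continuous and $b$ changes sign. We obtain a loop of non-negative solutions at $(\lambda,u)=(0,0)$ for every Sobolev subcritical $p$, provided that $a^+$ has a monotone profile near the boundary of its support, or that $0$ is a regular value of $a$ and of its trace. In the first case the local behaviour of $a^-$ is arbitrary, and in both cases so are the components of $\{b\neq0\}$. The range of $p$ is optimal. We then drop the conditions on the profile of $a$ and show that the loop exists outside a nowhere dense set of weights, although in part of the subcritical range {\it a priori} bounds fail for generic weights.
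\end{abstract}

\maketitle

\section{Introduction and statements of main results}

We study the global structure of the set of non-negative solutions of
$$
\begin{cases}
-\Delta u=\lambda b(x)u^{q-1}+a(x)u^{p-1}&\text{in }\Omega,\\
\frac{\partial u}{\partial\n}=0&\text{on }\partial\Omega,
\end{cases}\leqno{(P_\lambda)}
$$
where
\begin{itemize}
\item $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain with outer unit normal $\n$;
\item $\lambda\in\R$ and $1<q<2<p$;
\item $a,b\in C(\Ob)$.
\end{itemize}
Solutions belong to $W^{2,s}(\Omega)$ for all $s<\infty$, and are classical if the weights are H\"older continuous. We write $\|\cdot\|$ for the norm of $C(\Ob)$ and $\Omega^a_\pm=\{x\in\Omega:\pm a(x)>0\}$, and similarly for $b$. We set $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ if $N=2$. For $\lambda=0$ the problem reads
\begin{equation}\label{P0}
-\Delta u=a(x)u^{p-1}\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\n}=0\ \text{ on }\partial\Omega.
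\end{equation}

The study of concave-convex problems goes back to Ambrosetti, Brezis and Cerami \cite{ABC}. For $(P_\lambda)$ with $b$ changing sign, Ramos Quoirin and Umezu \cite[Theorem 1.6]{RQU1} found a loop type subcontinuum at $(0,0)$. They assume that the weights are H\"older continuous with $\int_\Omega a<0$ and $\int_\Omega b\le0$, and that $\Omega^b_\pm$ are connected and both meet $\Omega^a_+$. They also require $\Omega^a_\pm$ to be smooth domains separated by an interior interface, near which
\begin{equation}\label{old}
a^+=\alpha(x)\dist(x,\partial\Omega^a_+)^\gamma,\qquad p<\min\Big\{2^*,\frac{2N+\gamma}{N-1}\Big\}\ \text{ if }N\ge3.
\end{equation}
Here $\gamma>0$, and $\alpha$ is positive and continuous up to the interface. The case $\int_\Omega b<0\le\int_\Omega a$ was treated in \cite{RQU3}. Kaufmann, Ramos Quoirin and Umezu \cite{KRQU} allowed more general nonlinearities and finitely many components of $\Omega^b_\pm$. Both papers retain \eqref{old} when $a$ changes sign. For $b\ge0$ the subcontinuum is unbounded \cite{RQU2}.

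Condition \eqref{old} comes from the {\it a priori} bounds of Amann and L\'opez-G\'omez \cite{ALG} for superlinear indefinite problems, which extend those of \cite{BCN1}. For such problems the exponent $2^*$ was reached by Chen and Li \cite{CL}, for $C^2$ weights whose gradient does not vanish on an interior interface. It was also reached by Du and Li \cite{DL}, who prescribe the behaviour of $a$ on both sides of the interface; see \cite{RMV} for a recent version with Pucci's operator. L\'opez-G\'omez and Sampedro \cite{LGS} only assume that $\Omega^a_\pm$ are smooth and $\overline{\Omega^a_+}\subset\Omega$, but require $p<\frac{2N}{N-1}$ if $N\geq3$. They ask whether their result holds up to $2^*$.

Our first purpose is to obtain the loop for all $p<2^*$. The second one is to remove the conditions on the nodal sets and on the profile of $a$. We work under the assumptions
\begin{equation}\label{ab}
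\Omega^a_+\ne\emptyset,\quad \Omega^b_+\neq\emptyset,\quad \int_\Omega b\le0,\quad \min\Big\{\int_\Omega a,\int_\Omega b\Big\}<0,
\end{equation}
and
\begin{itemize}
\item[$(H_0)$] $\Omega^a_+\cap\Omega^b_+\ne\emptyset$, and if $\int_\Omega a<0$ then also $\Omega^a_+\cap\Omega^b_-\neq\emptyset$.
\end{itemize}
The inequality $\int_\Omega b\le0$ is a normalization, since $(\lambda,b)$ may be replaced by $(-\lambda,-b)$. Note that \eqref{ab} forces $b$ to change sign.

As dead cores may occur, we single out the set
$$\mathcal S=\{(\lambda,u): u\ge0 \text{ solves }(P_\lambda),\ u\not\equiv0,\ u>0\text{ in }\{x\in\Omega:\lambda b(x)>0\}\}.$$
By a {\it loop} we mean a compact set $\mathcal C\subset\R\times C(\Ob)$ such that:
\begin{itemize}
\item $(0,0)\in\mathcal C$, and $\mathcal C\setminus\{(0,0)\}$ is a connected subset of $\mathcal S$;
\item for some $\delta>0$, the set $\{(\lambda,u)\in\mathcal C:0<\|u\|<\delta\}$ is the disjoint union of two relatively open sets, called the {\it ends} of $\mathcal C$, each of which has $(0,0)$ in its closure.
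\end{itemize}
This gives a precise meaning to the statement that $\mathcal C$ joins $(0,0)$ to itself; see also Subsection \ref{ss:rem}.

In the first result we assume one of the following two conditions.
\begin{itemize}
\item[$(A_1)$] Every $x_0\in\overline{\Omega^a_+}$ with $a(x_0)=0$ has a neighbourhood $U$ in $\R^N$ such that
$$a^+=\alpha\,h(\phi)\quad\text{in }U\cap\Omega.$$
Here $\alpha\in C(U)$ is positive; $h\in C(\R)$ is nondecreasing, with $h=0$ on $(-\infty,0]$ and $h>0$ on $(0,\infty)$; and $\phi\in C^1(U)$ satisfies $\phi(x_0)=0$ and $|\nabla\phi(x_0)|=1$. If $x_0\in\partial\Omega$, then either $\frac{\partial\phi}{\partial\n}(x_0)=0$ or $\phi=\dist(\cdot,\partial\Omega)$ in $U\cap\Omega$.
\item[$(A_2)$] $a\in C^1(\Ob)$, and $0$ is a regular value of $a$ and of $a|_{\partial\Omega}$.
\end{itemize}
Condition $(A_1)$ says nothing about $a^-$. It allows the profiles in \eqref{old}, as well as $h(t)=e^{-1/t}$ or $h(t)=1/|\log t|$ for small $t>0$. Condition $(A_2)$ allows the interface to meet $\partial\Omega$ at any nonzero angle. By Sard's theorem it holds on a dense subset of $C(\Ob)$.

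\begin{thm}\label{t:loop}
Assume $p<2^*$, \eqref{ab}, $(H_0)$, and either $(A_1)$ or $(A_2)$. Then $(P_\lambda)$ has a loop $\mathcal C$ with the following properties:
\begin{enumerate}
\item If $\int_\Omega a<0$, then one end lies in $\{\lambda>0\}$ and the other one in $\{\lambda<0\}$. Moreover, $\mathcal C$ contains a point $(0,u_0)$, where $u_0$ is a positive solution of \eqref{P0}, and at least two nontrivial solutions of $(P_\lambda)$ for every small $\lambda\neq0$.
\item If $\int_\Omega a\ge0$, then $\mathcal C\setminus\{(0,0)\}$ lies in $\{\lambda>0\}$, and contains at least two solutions of $(P_\lambda)$ for every small $\lambda>0$.
\end{enumerate}
\end{thm}

This extends \cite[Theorem 1.6]{RQU1} and \cite[Theorem 1]{RQU3}. For instance, if $N=3$ and $\gamma=1$, the range $p<7/2$ becomes $p<6$. In the next result neither $(A_1)$ nor $(A_2)$ is assumed.

\begin{thm}\label{t:gen}
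Assume $p<2^*$, and let $\mathcal A=\{a\in C(\Ob):\Omega^a_+\neq\emptyset\}$.
\begin{enumerate}
\item There is a dense $G_\delta$ set $\mathcal G\subset\mathcal A$ such that the conclusions of Theorem \ref{t:loop} hold whenever $a\in\mathcal G$ and $(a,b)$ satisfies \eqref{ab} and $(H_0)$.
\item The pairs $(a,b)$ which satisfy \eqref{ab} and $(H_0)$, and for which these conclusions fail, form a nowhere dense subset of $C(\Ob)\times C(\Ob)$.
\end{enumerate}
\end{thm}

Both theorems rest on the following estimate.

\begin{thm}\label{t:bound}
Assume $p<2^*$, $\Omega^a_+\ne\emptyset$, and either $(A_1)$ or $(A_2)$. For every $K>0$ there exists $C>0$ such that $\|u\|\le C$ for all non-negative $u\in W^{2,2N}(\Omega)$ satisfying
\begin{equation}\label{ineq}
|\Delta u+a(x)u^{p-1}|\le Ku^{q-1}\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\n}=0\ \text{ on }\partial\Omega.
\end{equation}
\end{thm}

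Finally, we examine the sharpness of our assumptions.

\begin{thm}\label{t:sharp}
\strut
\begin{enumerate}
\item Let $N\ge3$ and $p\ge2^*$. There exist a ball $\Omega$ and a H\"older continuous weight $a$ satisfying $(A_1)$, $\Omega^a_+\neq\emptyset$ and $\int_\Omega a<0$, such that \eqref{P0} has no positive solution. Hence Theorem \ref{t:loop} is false for every $p\ge2^*$.
\item Let $N\ge3$ and $\frac{2N-2}{N-2}<p<2^*$. Let $\mathcal M$ be either the set of all sign-changing $a\in C(\Ob)$ with $\int_\Omega a<0$, or its subset on which $\Omega^a_+$ and $\Omega^a_-$ are prescribed. For all $a$ in a dense $G_\delta$ subset of $\mathcal M$, the positive solutions of \eqref{P0} form an unbounded subset of $C(\Ob)$.
\item If $\int_\Omega a>0=\int_\Omega b$, then $\|u\|$ is bounded away from zero on $\mathcal S$. In particular, there is no loop.
\end{enumerate}
\end{thm}

\begin{rem}
Assertion (2) shows that smoothness of $\Omega^a_\pm$ does not yield {\it a priori} bounds up to $2^*$, so the question in \cite{LGS} has a negative answer. It also shows that, for such $p$, a generic weight in $\mathcal M$ has the loop of Theorem \ref{t:gen} while its full solution set is unbounded. We do not know whether the exceptional set in Theorem \ref{t:gen} is empty.
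\end{rem}

The paper is organized as follows. Section 2 contains two Liouville type theorems, which are used in Section 3 to prove Theorem \ref{t:bound}. Theorem \ref{t:sharp} is proved in Section 4. In Section 5 we use the regularization of \cite{RQU1} to prove a global alternative, valid for all $p>2$ and all weights satisfying \eqref{ab}. Theorems \ref{t:loop} and \ref{t:gen} are deduced in Section 6.

\subsection{Notation}
\begin{itemize}
\item $\beta=\frac2{p-2}$, so that $p<2^*$ if and only if $\beta>\frac{N-2}2$.
\item $B_R(y)$ is an open ball, $B_R=B_R(0)$, and $y=(y',y_N)\in\R^{N-1}\times\R$.
\item For a ball $B$, $\lambda_B$ is the first Dirichlet eigenvalue of $-\Delta$ in $B$, and $\varphi_B>0$ is the corresponding eigenfunction with maximum $1$.
\item $f^\pm=\max\{\pm f,0\}$. The letters $c,C$ denote positive constants which may change from line to line. Subsequences are not relabelled.
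\end{itemize}

\section{Liouville type theorems}

In this section $2<p<2^*$. We rely on the theorem of Gidas and Spruck \cite{GS1}: {\it the equation $-\Delta v=v^{p-1}$ has no positive solution in $\R^N$.} The first lemma is a standard consequence, in the spirit of \cite{PQS}.

\begin{lem}\label{l:univ}
There exist $\eta\in(0,1)$ and $C>0$, depending only on $N$ and $p$, with the following property. Let $L=\sum c_{ij}\partial_{ij}+\sum c_i\partial_i$, where the $c_{ij}$ are continuous, $|c_{ij}-\delta_{ij}|\le\eta$ and $|c_i|\le1$. If $0\le v\in W^{2,2N}(B_1)$ and $|Lv+v^{p-1}|\le\eta v^{p-1}+1$ in $B_1$, then $v\le C$ in $B_{1/2}$.
\end{lem}

\begin{proof}
Otherwise there are functions $v_k$, corresponding to $\eta=1/k$, such that the maximum of $(1-|y|)^\beta v_k(y)$ tends to infinity. Let it be attained at $y_k$, and put $\rho_k=v_k(y_k)^{-1/\beta}$ and $V_k(z)=\rho_k^\beta v_k(y_k+\rho_kz)$. Then $V_k(0)=1$ and $V_k\le2^\beta$ on the ball of radius $(1-|y_k|)/(2\rho_k)\to\infty$. By $W^{2,2N}$ estimates, a subsequence converges to a positive entire solution of $-\Delta V=V^{p-1}$, a contradiction.
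\end{proof}

\begin{lem}\label{l:super}
Let $Q\ge0$ be locally bounded, with $Q\ge c$ on a half-space. Let $v>0$ solve $-\Delta v=Qv^{p-1}$ in $\R^N$, and set $m(R)=\min_{\overline{B_R}}v$. Then $N\ge3$ and, for large $R$,
\begin{equation}\label{mR}
\int_{B_R}Qv^{p-1}\le CR^{N-2}m(R),\qquad m(R)\le CR^{-\beta}.
\end{equation}
\end{lem}

\begin{proof}
Positive superharmonic functions in $\R^2$ are constant, so $N\geq3$. The function $v$ dominates the Newtonian potential of $Qv^{p-1}$, which gives the first inequality. Its left-hand side is at least $cR^Nm(R)^{p-1}$, which gives the second one.
\end{proof}

The next result follows by the method of moving spheres, cf. \cite{LZ}.

\begin{prop}\label{p:rays}
Let $Q$ be as in Lemma \ref{l:super}, and assume that $Q(ty)\ge Q(y)$ for all $y$ and all $t\ge1$. Then $-\Delta v=Qv^{p-1}$ has no positive solution in $\R^N$.
\end{prop}

\begin{proof}
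Let $v$ be one. For $\rho>0$ put $y^*=\rho^2y/|y|^2$, $v_\rho(y)=(\rho/|y|)^{N-2}v(y^*)$ and $w_\rho=v-v_\rho$. Then $-\Delta v_\rho=(\rho/|y|)^\sigma Q(y^*)v_\rho^{p-1}$, with $\sigma=N+2-(N-2)(p-1)>0$. Hence, in $B_\rho\setminus\{0\}$,
$$-\Delta w_\rho\le Q\,(v^{p-1}-v_\rho^{p-1})\le(p-1)Qv^{p-2}w_\rho^+,$$
and the first inequality is strict on a set of positive measure. Since $w_\rho$ is bounded above and vanishes on $\partial B_\rho$, the singularity at $0$ is removable, and Green's formula yields
$$\sup_{B_\rho}w_\rho^+\le C\,|B_\rho\cap\{w_\rho>0\}|^{2/N}\sup_{B_\rho}w_\rho^+,$$
with $C$ bounded for bounded $\rho$.

Thus the set of $\rho$ for which $w_\rho\le0$ in $B_\rho\setminus\{0\}$ contains all small $\rho$, and it is closed in $(0,\infty)$. It is also open. Indeed, for such $\rho$ the strong maximum principle gives $w_\rho<0$ in $B_\rho\setminus\{0\}$, so that $|B_{\rho'}\cap\{w_{\rho'}>0\}|\to0$ as $\rho'\to\rho$. Hence it contains every $\rho>0$.

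Taking $|y|=1$ and $\rho^2=R>1$, we get $v(Ry)\ge R^{-(N-2)/2}v(y)$. Since $v$ is superharmonic, $m(R)\ge cR^{-(N-2)/2}$, contradicting \eqref{mR}.
\end{proof}

In the main result of this section, only a differential inequality is required where the weight vanishes. This is what allows $a^-$ to be arbitrary in $(A_1)$.

\begin{thm}\label{t:liou}
Let $H:\R\to[0,\infty)$ be nondecreasing, $H\not\equiv0$, and let $D$ be the interior of $\{y\in\R^N:H(y_N)>0\}$. Let $0\le v\in L^\infty(\R^N)$ satisfy
$$-\Delta v\le H(y_N)v^{p-1}\quad\text{in the sense of distributions in }\R^N,$$
with equality in $D$. Then $v\equiv0$ in $D$.
\end{thm}

\begin{proof}
We have $v\in W^{2,s}_{\rm loc}(D)$ for all $s<\infty$. Assume by contradiction that $v\not\equiv0$ in $D$, so that $v>0$ in $D$.

\medskip
\noindent{\it Case 1: $H$ vanishes somewhere.} We may assume $D=\{y_N>0\}$. As in \cite{CL,DL} we move planes, but only planes contained in $D$. For $\tau>0$ set
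$$\Sigma_\tau=\{y_N<\tau\},\quad S_\tau=\{0<y_N<\tau\},\quad v_\tau(y)=v(y',2\tau-y_N),\quad w_\tau=v-v_\tau.$$
The reflection maps $\Sigma_\tau$ into $D$, where the equation holds. Therefore, in $\Sigma_\tau$,
\begin{equation}\label{wtau}
-\Delta w_\tau\le H(y_N)v^{p-1}-H(2\tau-y_N)v_\tau^{p-1}\le H(y_N)(v^{p-1}-v_\tau^{p-1}).
\end{equation}
The last term vanishes a.e. outside $S_\tau$. Let $G_\tau$ be the Green function of $\Sigma_\tau$ and $m_\tau=\sup_{S_\tau}w_\tau^+$. A bounded subharmonic function in a half-space with zero boundary values is non-positive. Hence
\begin{equation}\label{green}
w_\tau(x)\le(p-1)H(\tau)\,m_\tau\int_{S_\tau\cap\{w_\tau>0\}}G_\tau(x,y)v(y)^{p-2}\,dy
\end{equation}
for all $x\in S_\tau$ and a.e. $x\in\Sigma_\tau$. In particular, $m_\tau=0$ implies $w_\tau\le0$ in $\Sigma_\tau$. Since $\int_{S_\tau}G_\tau(x,y)\,dy\le\tau^2/2$, we have $m_\tau=0$ for small $\tau$. The set $\{\tau:m_\tau=0\}$ is closed in $(0,\infty)$, and we claim that it is open.

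Suppose that $m_\tau=0$, $\tau_k\to\tau$ and $m_{\tau_k}>0$. Choose $x_k\in S_{\tau_k}$ with $w_{\tau_k}(x_k)\ge m_{\tau_k}/2$, and set $v^k(y)=v(y'+x_k',y_N)$. We denote by $w^k_\tau$ the corresponding differences. By \eqref{green},
\begin{equation}\label{mass}
\int_{S_{\tau_k}\cap\{w^k_{\tau_k}>0\}}G_{\tau_k}\big((0,x_{k,N}),y\big)\,v^k(y)^{p-2}\,dy\ge c.
\end{equation}
Along a subsequence, $v^k\to\bar v$ weakly-$*$ in $L^\infty(\R^N)$ and in $C^1_{\rm loc}(D)$. The limit satisfies the hypotheses of the theorem, and $\bar w_\tau\le0$ in $\Sigma_\tau$.

If $\bar v\equiv0$ in $D$, then $v^k\to0$ pointwise in $D$. Otherwise $\bar v>0$ in $D$. In that case \eqref{wtau} shows that $\bar w_\tau$ is subharmonic in $\Sigma_\tau$, and that $-\Delta\bar w_\tau\le-H(2\tau-y_N)\bar v_\tau^{p-1}<0$ in $\{y_N<0\}$. Hence $\bar w_\tau<0$ in $S_\tau$. In both cases, $(v^k)^{p-2}$ times the characteristic function of the domain of integration in \eqref{mass} tends to $0$ a.e. Moreover,
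$$G_{\tau_k}(x,y)\le C|x-y|^{1-N}(1+|x-y|)^{-1}\quad\text{for }x,y\in S_{\tau_k},$$
and this kernel is integrable on strips. So the integral in \eqref{mass} tends to $0$, a contradiction which proves the claim.

Consequently $m_\tau=0$ for all $\tau$, that is, $v$ is nondecreasing in $y_N$ in $D$. As $t\to\infty$, the functions $v(y',y_N+t)$ increase to a bounded positive function $V$ on $\R^N$. Testing the equation and using monotone convergence, we see that $H(\infty)<\infty$ and $-\Delta V=H(\infty)V^{p-1}$. This contradicts \cite{GS1}.

\medskip
\noindent{\it Case 2: $H>0$ on $\R$.} Now $D=\R^N$ and Lemma \ref{l:super} applies. We derive from a Pohozaev identity a feedback inequality for $E(R)=\int_{B_R}Hv^p$, a strategy used for other purposes in \cite{So2}. Let $\mu=dy'\otimes dH$, which is a non-negative measure, and let $R$ be large.

{\it Step 1.} Take a cut-off function $\zeta\in C_c^\infty(B_{3R})$ with $\zeta\geq0$, $\zeta=1$ on $B_{2R}$ and $|\nabla\zeta|\le C/R$. Multiplying the equation by $\zeta\partial_Nv$ gives
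$$\frac1p\int\zeta v^p\,d\mu=\int\partial_N\zeta\Big(\frac12|\nabla v|^2-\frac1pHv^p\Big)-\int(\nabla\zeta\cdot\nabla v)\,\partial_Nv.$$
Write $v=v_1+v_2$, where $v_1$ is the Newtonian potential of the restriction of $Hv^{p-1}$ to $B_{4R}$. Then $0\le v_1\le v$ and $\int|\nabla v_1|^2=\int_{B_{4R}}Hv^{p-1}v_1\le E(4R)$. The function $v_2$ is harmonic in $B_{4R}$ and $0\le v_2\le v$, so Harnack's inequality gives $|\nabla v_2|\le Cm(R)/R$ in $B_{3R}$. Therefore
\begin{equation}\label{poh}
R\int_{B_{2R}}v^p\,d\mu\le CE(4R)+CR^{N-2}m(R)^2.
\end{equation}

{\it Step 2.} With $\eta$ as in Lemma \ref{l:univ}, set
$$\ell(y)=\sup\{\ell\ge0:H(y_N+\ell)\le(1+\eta)H(y_N-\ell)\}.$$
Note that $\ell(y)>0$ for a.e. $y$. Let $\ell$ be finite, with $0<\ell\le\ell(y)$. Lemma \ref{l:univ} applies to $(\ell^2H(y_N))^{1/(p-2)}v(y+\ell\,\cdot)$ and shows that $\ell^2Hv^{p-2}\le C$ in $B_{\ell/2}(y)$. By Harnack's inequality, $v\ge c\,v(y)$ in $B_{\ell/4}(y)$. Since $v(z)$ is at least the mean of $v$ on $B_{|z-y|+\ell}(z)$, we obtain
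\begin{equation}\label{harn}
v(y)\le C\,(1+|z-y|/\ell)^N\,v(z)\quad\text{for all }z\in\R^N.
\end{equation}

{\it Step 3.} Let $0<\varepsilon<1/3$ and $y\in B_R$. If $\ell(y)\ge\varepsilon R$, then \eqref{harn} gives $v(y)\le C_\varepsilon m(R)$. By \eqref{mR}, these points contribute at most $C_\varepsilon R^{N-2}m(R)^2$ to $E(R)$.

Now let $0<\ell=\ell(y)<\varepsilon R$. Then $H(y_N+2\ell)>(1+\eta)H(y_N-2\ell)$, whence $\mu(B_{3\ell}(y))\ge c\,\ell^{N-1}H(y_N)$. By \eqref{harn},
$$H(y_N)v(y)^p\le C\ell^{1-N}\int_{B_{3\ell}(y)}v^p\,d\mu\le C\int_{B_{3\varepsilon R}(y)}|z-y|^{1-N}v(z)^p\,d\mu(z).$$
Integrating in $y$, we see that these points contribute at most $C\varepsilon R\int_{B_{2R}}v^p\,d\mu$. From \eqref{poh} and \eqref{mR} we conclude that
$$E(R)\le C\varepsilon E(4R)+C_\varepsilon R^{N-2-2\beta},$$
where $C$ does not depend on $\varepsilon$, and $N-2-2\beta<0$. Fix $\varepsilon$ with $C\varepsilon\le4^{-N}$. Since $v$ is bounded, \eqref{mR} gives $E(R)=O(R^{N-2})$. Iterating, we get $E(R)\le2C_\varepsilon R^{N-2-2\beta}\to0$ as $R\to\infty$. This is impossible, because $E$ is positive and nondecreasing.
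\end{proof}

\section{A priori bounds}

In this section $p<2^*$, and $u\ge0$ satisfies \eqref{ineq}. Constants do not depend on $u$.

Near a point $x_0\in\partial\Omega$ we use boundary normal coordinates, orthonormal at $x_0$, and extend all functions and the metric by even reflection. Thanks to the Neumann condition, the inequality in \eqref{ineq} then holds in a full neighbourhood of $x_0$, with $\Delta$ replaced by the Laplace--Beltrami operator $L$ of a Lipschitz metric which is Euclidean at $x_0$. Near interior points we set $L=\Delta$.

\begin{lem}\label{l:loc}
For every $\delta>0$ there exists $C_\delta$ such that $u\le C_\delta$ on $\{x\in\Ob:a(x)\ge\delta\}$.
\end{lem}

\begin{proof}
Let $a(x_0)>0$. Since $s^{q-1}\le1+s^{p-1}$ for $s\geq0$, the function $(a(x_0)\rho^2)^{1/(p-2)}u(x_0+\rho\,\cdot)$ satisfies the hypotheses of Lemma \ref{l:univ} for some small $\rho$ independent of $u$. We conclude by compactness.
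\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound} under $(A_2)$]
We obtain an energy bound from a Pohozaev identity, as was done in \cite{FLN} for definite problems. A partition of unity provides a smooth vector field $X$, tangent to $\partial\Omega$, such that $X\cdot\nabla a>0$ on $\{a=0\}$. Thus $X\cdot\nabla a\ge c-C|a|$ on $\Ob$. We have
\begin{align*}
\int_\Omega(-\Delta u)\,X\cdot\nabla u&=\int_\Omega\Big(DX[\nabla u,\nabla u]-\frac12(\operatorname{div}X)|\nabla u|^2\Big),\\
\int_\Omega au^{p-1}\,X\cdot\nabla u&=-\frac1p\int_\Omega(X\cdot\nabla a+a\operatorname{div}X)\,u^p.
\end{align*}
Hence \eqref{ineq} gives $\int_\Omega u^p\le C\int_\Omega(|\nabla u|^2+|a|u^p+u^{2q-2})$. Testing \eqref{ineq} with $u$, we also get
$$\int_\Omega\big(|\nabla u|^2+a^-u^p\big)\le\int_\Omega\big(a^+u^p+Ku^q\big).$$
Since $2q-2<q<p$, Young's inequality and Lemma \ref{l:loc} yield
$$\int_\Omega u^p\le C\int_\Omega a^+u^p+C\le C\delta\int_\Omega u^p+C_\delta.$$
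Choosing $\delta$ small, we bound $u$ in $L^p(\Omega)$, and then in $H^1(\Omega)$. As $|\Delta u|\le C(1+u^{p-1})$ and $p<2^*$, the usual bootstrap bounds $u$ in $C(\Ob)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound} under $(A_1)$]
We use the blow-up method of \cite{GS2}. Assume that $u_k\geq0$ satisfy \eqref{ineq} and $M_k=\|u_k\|\to\infty$.

{\it Step 1: choice of the points} (cf. \cite[Theorem 4.1]{ALG}). Take $\chi\in C_c^\infty(\Omega^a_+)$ with mean $1$ over $\Omega$, and solve $-\Delta\psi=1-\chi$ under the Neumann condition. Then $z_k=u_k-KM_k^{q-1}\psi$ satisfies $-\Delta z_k\le0$ a.e. outside $\Omega^a_+$. Testing with $(z_k-\max_{\overline{\Omega^a_+}}z_k)^+$, we see that $z_k$ attains its maximum at some $x_k\in\overline{\Omega^a_+}$. Hence $u_k(x_k)/M_k\to1$.

We may assume that $x_k\to x_0$, and $a(x_0)=0$ by Lemma \ref{l:loc}. Let $\alpha,h,\phi$ be given by $(A_1)$. We normalize $\alpha(x_0)=1$, and choose the coordinates so that $\nabla\phi(x_0)=e_N$. Note that $\phi(x_k)\ge0$.

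{\it Step 2: rescaling.} Define $\rho_k>0$ by $\rho_k^2M_k^{p-2}h(\phi(x_k)+\rho_k)=1$. Since $\rho_k^2h(\rho_k)\le M_k^{2-p}$, we have $\rho_k\to0$. Set
$$v_k(y)=\frac{u_k(x_k+\rho_ky)}{M_k},\quad A_k(y)=\rho_k^2M_k^{p-2}a(x_k+\rho_ky),\quad H_k(s)=\frac{h(\phi(x_k)+\rho_ks)}{h(\phi(x_k)+\rho_k)}.$$
Then $0\le v_k\le1$, $v_k(0)\to1$, and
\begin{equation}\label{vk}
-L_kv_k=A_kv_k^{p-1}+o(1)
\end{equation}
uniformly on compact sets. Here $L_k$ is the Laplace--Beltrami operator of a metric converging to the Euclidean one in $W^{1,\infty}_{\rm loc}$. Along a subsequence, $v_k\to v$ weakly-$*$ in $L^\infty_{\rm loc}(\R^N)$, and $\phi(x_k)/\rho_k\to s_*\in[0,\infty]$. By Helly's theorem we may also assume that $H_k$ converges pointwise to a nondecreasing function $H:\R\to[0,\infty]$, with $H(1)=1$.

Locally uniformly in $y$ we have $\phi(x_k+\rho_ky)=\phi(x_k)+\rho_k(\xi(y)+o(1))$, where
\begin{enumerate}
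\item[(a)] $\xi(y)=|y_N+s_*|-s_*$, if $x_0\in\partial\Omega$, $\phi=\dist(\cdot,\partial\Omega)$ and $s_*<\infty$;
\item[(b)] $\xi(y)=y_N$ in all the other cases.
\end{enumerate}
Indeed, if $x_0\in\partial\Omega$ and $\frac{\partial\phi}{\partial\n}(x_0)=0$, the gradient of the reflected function $\phi$ still tends to $e_N$ at $x_0$. It follows that
\begin{equation}\label{Ak}
A_k^+(y)=(1+o(1))\,H_k(\xi(y)+o(1)).
\end{equation}
In both cases $|\xi(y)|\le|y|$, and $\xi(y)=y_N$ for $y_N\ge0$.

{\it Step 3: $v>0$ in $\{y_N>0\}$.} On compact subsets of this half-space we have $A_k>0$ for large $k$, so $v$ is superharmonic there. In $B_{1/2}$ we have $A_k^+\le2$, and so $-L_k(1-v_k)\ge-3$. We apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to $1-v_k\geq0$ and use $v_k(0)\to1$. In the limit,
$$r^{-N}\int_{B_{2r}}(1-v)\le Cr^2\quad\text{for }0<r<1/8.$$
Hence $v$ does not vanish a.e. in $\{y_N>0\}$, and the minimum principle gives the claim.

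{\it Step 4: the limit problem.} Suppose that $H(s)=\infty$ for some $s$, necessarily $s>1$. Then $A_k\to\infty$ locally uniformly in $\{y_N>s\}$. Testing \eqref{vk} shows that $A_kv_k^{p-1}$ is bounded in $L^1_{\rm loc}$ there. Thus $v=0$ in $\{y_N>s\}$, contrary to Step 3. So $H$ is finite, and by \eqref{Ak} the functions $A_k^+$ are locally uniformly bounded and converge a.e. to $H(\xi(y))$.

In case (a) we have $A_k\ge0$. Hence $v_k\to v$ in $C^1_{\rm loc}(\R^N)$, and $v$ is a positive solution of $-\Delta v=H(\xi(y))v^{p-1}$. This weight is nondecreasing along the rays issuing from $-s_*e_N$, which contradicts Proposition \ref{p:rays}.

In case (b), let $D$ be the interior of $\{H(y_N)>0\}$. On compact subsets of $D$ we have $A_k=A_k^+$ for large $k$. Hence $v_k\to v$ in $C^1_{\rm loc}(D)$, and $-\Delta v=H(y_N)v^{p-1}$ in $D$. Outside $D$ we have $A_k^+\to0$ a.e. Passing to the limit in $-L_kv_k\le A_k^+v_k^{p-1}+o(1)$, we obtain $-\Delta v\le H(y_N)v^{p-1}$ in $\R^N$. By Theorem \ref{t:liou}, $v=0$ in $D\supset\{y_N>1\}$. This contradicts Step 3.
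\end{proof}

\section{Nonexistence and unboundedness results}

\begin{proof}[Proof of Theorem \ref{t:sharp}(1)]
For $\tau\in(0,1)$ and $\mu>0$, to be chosen below, let
$$\Omega=B_{2+\tau},\qquad a(x)=(1-|x|^{1/2})^+-\mu(|x|-2)^+,\qquad I=\int_\Omega a^-.$$
This weight satisfies $(A_1)$. Let $u$ be a positive solution of \eqref{P0}. Put $f=a^+u^{p-1}$ and $m=\int_\Omega f=\int_\Omega a^-u^{p-1}>0$. The constants below depend only on $N$ and $p$.

In $B_2$ write $u=w+z$, where $-\Delta w=f$, $w=0$ on $\partial B_2$, and $z$ is positive and harmonic. Set $Tu=x\cdot\nabla u+\frac{N-2}2u$. By Pohozaev's identity and the Cauchy--Schwarz inequality,
$$\int_{B_1}f\,Tw=-\int_{\partial B_2}\Big(\frac{\partial w}{\partial\n}\Big)^2\le-cm^2.$$
By Harnack's inequality, $\int_{B_1}f\,Tz\le Cm\,z(0)$. On the other hand, an integration by parts gives
$$\int_{B_1}f\,Tu=\int_{B_1}Wu^p,\qquad W=\Big(\frac{N-2}2-\frac Np\Big)(1-|x|^{1/2})+\frac{|x|^{1/2}}{2p}.$$
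If $p>2^*$ then $W\ge c$ in $B_1$, and if $p=2^*$ then $(p-1)/2<N$. In both cases $W^{1-p}\in L^1(B_1)$, so H\"older's inequality yields $m^{p/(p-1)}\le C\int_{B_1}Wu^p$. Altogether,
\begin{equation}\label{ex1}
m^{\frac p{p-1}}+m^2\le Cm\,z(0).
\end{equation}

Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$, so that $z(0)=\bar u(2)$. Since $|\partial B_r|\,|\bar u'(r)|=|\int_{B_r}au^{p-1}|\le m$, we have $z(0)\le\bar u(r)+C\tau m$ for $2<r<2+\tau$. We average this inequality with respect to $a^-dx/I$ and use Jensen's inequality, to get
$$z(0)\le(m/I)^{\frac1{p-1}}+C\tau m.$$
This contradicts \eqref{ex1} if we choose first $\tau$ small and then $\mu$, hence $I$, large. For such $\mu$ we also have $\int_\Omega a<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
In both cases $\mathcal M$ is a $G_\delta$ subset of $C(\Ob)$, hence a Baire space. Let $\mathcal U_R$ be the set of $a\in\mathcal M$ for which \eqref{P0} has a positive solution $u$ with $\|u\|>R$ and with invertible linearization. By the implicit function theorem, $\mathcal U_R$ is open in $\mathcal M$. It suffices to show that it is dense. As in \cite{So1}, we construct a function first and read off the weight from it.

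Let $a\in\mathcal M$ and $\varepsilon>0$. Since $p<2^*$, $a$ changes sign and $\int_\Omega a<0$, problem \eqref{P0} has a positive solution $u_0$ \cite{BCN2}. Choose a ball $B$, say centred at $0$, with $\overline B\subset\Omega^a_+$ and $a<\varepsilon$ on $B$. Take $0\le\chi\in C_c^\infty(B)$ with $\chi=1$ near $0$. Let $Z$ be the Newtonian potential of some $0\le\omega\in C_c^\infty(B_1)$, $\omega\not\equiv0$. For $M>0$ and small $\rho>0$, set
$$u=u_0+M\rho^{-\beta}\chi(x)Z(x/\rho),\qquad \tilde a=-\Delta u/u^{p-1}.$$
Then
$$-\Delta u=au_0^{p-1}+M\rho^{-\beta-2}\omega(x/\rho)+e,$$
where $e$ is supported in $B$ and $|e|\le CM\rho^{N-2-\beta}$. Our assumption on $p$ means that $\beta<N-2$. So $|e|<au_0^{p-1}$ in $B$ for small $\rho$. Moreover $u\ge cM\rho^{-\beta}$ in $B_\rho$, and $\beta(p-1)=\beta+2$. Hence
$$\tilde a=a\ \text{ outside }B,\qquad 0<\tilde a\le2\varepsilon+CM^{2-p}\ \text{ in }B.$$
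Taking $M$ large and then $\rho$ small, we obtain $\|\tilde a-a\|\le3\varepsilon$ and $\|u\|>R$, and $\tilde a$ has the same sign as $a$ at every point.

It remains to achieve invertibility. For $t\in(0,1]$, the function $u_t=1+t(u-1)>0$ solves \eqref{P0} with the weight $a_t=t\tilde a\,(u/u_t)^{p-1}$. This weight has the same sign as $a$, and tends to $\tilde a$ as $t\to1$. The linearization at $u_t$ is
$$\mathcal L_t=-\Delta-(p-1)\,t\,\tilde a\,u^{p-1}/u_t,$$
which is analytic in $t$ near $[0,1]$. For small $t>0$ its second Neumann eigenvalue is positive, by continuity. Its first one is negative, since $\int_\Omega u_t\mathcal L_tu_t=(2-p)\int_\Omega|\nabla u_t|^2<0$. By the analytic Fredholm theorem, $\mathcal L_t$ is invertible for all but finitely many $t\in[0,1]$. Thus, if $\varepsilon$ is small, $a_t\in\mathcal U_R$ for all $t<1$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(3)]
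Let $(\lambda,u)\in\mathcal S$. As in \cite[Section 4]{RQU1}, we test the equation with $(u+\varepsilon)^{1-q}$ and let $\varepsilon\to0^+$. We find that $z=u^{1-q/2}\in H^1(\Omega)$ and
$$c\int_\Omega|\nabla z|^2+\lambda\int_{\{u>0\}}b+\int_\Omega az^\kappa\le0,\qquad\kappa=\frac{2(p-q)}{2-q}>2.$$
Since $\int_\Omega b=0$ and $\lambda b\le0$ where $u=0$, the middle term is non-negative. Let $\bar z>0$ be the mean of $z$. We use $|z^\kappa-\bar z^\kappa|\le\varepsilon\bar z^\kappa+C_\varepsilon|z-\bar z|^\kappa$, with $\varepsilon$ small, and Poincar\'e's inequality, to obtain
$$c\int_\Omega|\nabla z|^2+\frac12\bar z^\kappa\int_\Omega a\le C\|z\|^{\kappa-2}\int_\Omega|\nabla z|^2.$$
Hence $\|z\|$ is bounded away from zero.
\end{proof}

\section{Bifurcation via a regularized problem}

In this section we only assume \eqref{ab}, and $p>2$ is arbitrary.

\begin{thm}\label{t:alt}
Assume \eqref{ab}. Then at least one of the following assertions holds:
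\begin{enumerate}
\item[(i)] $(P_\lambda)$ has a loop with the properties listed in Theorem \ref{t:loop}.
\item[(ii)] $\mathcal S\cup\{(0,0)\}$ has an unbounded connected subset which contains $(0,0)$, and which lies in $\{\lambda\ge0\}$ if $\int_\Omega a\ge0$.
\end{enumerate}
\end{thm}

Choose smooth functions $a_k\to a$ and $b_k\to b$ in $C(\Ob)$ such that $\int_\Omega a_k=\int_\Omega a$, $\int_\Omega b_k<0$, and $a_k,b_k$ are positive somewhere. Let $\lambda_1(b_k)$ be the positive principal eigenvalue of $-\Delta w=\lambda b_kw$ under the Neumann condition. Choose $\epsilon_k\in(0,1]$ such that $\epsilon_k\to0$ and $\lambda_k^*:=\epsilon_k^{2-q}\lambda_1(b_k)\to0$. Following \cite{RQU1}, we consider
\begin{equation}\label{Pk}
-\Delta u=\lambda b_k(x)(u+\epsilon_k)^{q-2}u+a_k(x)u^{p-1}\ \text{ in }\Omega,\qquad\frac{\partial u}{\partial\n}=0\ \text{ on }\partial\Omega.
\end{equation}
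By $k=\infty$ we refer to $(P_\lambda)$ itself.

We use \cite[Theorem 5.1]{RQU1}, a consequence of unilateral global bifurcation theory: {\it there are closed connected sets $\mathcal C_0\ni(0,0)$ and $\mathcal C_1\ni(\lambda_k^*,0)$ in $\R\times C(\Ob)$ which, apart from these two points, consist of positive solutions of \eqref{Pk}, and which are either both unbounded or coincide.}

If $\int_\Omega a<0$ we set $\mathcal D_k=\mathcal C_1$. If $\int_\Omega a\ge0$ we set $\mathcal D_k=\mathcal C_1\cap\{\lambda\ge0\}$. In the latter case \eqref{Pk} has no nontrivial non-negative solution for $\lambda=0$, even if $k=\infty$. Indeed, such a solution would be positive and non-constant, and testing with $u^{1-p}$ would give $\int_\Omega a<0$. So $\mathcal C_1$ can meet $\{\lambda=0\}$ only at $(0,0)$.

In both cases, therefore, $\mathcal D_k$ is closed and connected, contains $(\lambda_k^*,0)$, and either is unbounded or contains $(0,0)$. By elliptic estimates, bounded subsets of $\bigcup_k\mathcal D_k$ are relatively compact.

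The next lemma is the reason why no assumption on the components of $\Omega^b_\pm$ is needed.

\begin{lem}\label{l:lim}
If $(\lambda_k,u_k)\in\mathcal D_k$ converges to $(\lambda,u)$ along a subsequence, then $(\lambda,u)\in\mathcal S\cup\{(0,0)\}$.
\end{lem}

\begin{proof}
Clearly $u\geq0$ solves $(P_\lambda)$, so we may assume $\lambda\ne0$. Then $u_k>0$ on $\Ob$ for large $k$. Let $B$ be any ball with $\overline B\subset\{x\in\Omega:\lambda b(x)>0\}$; such balls exist, since $b$ changes sign. For large $k$ we have $\lambda_kb_k\ge c$ on $B$.

The minimum $s_k$ of $u_k/\varphi_B$ over $B$ is attained at an interior point. At this point $u_k\le s_k$ and $-\Delta u_k\le\lambda_Bu_k$. Hence
$$c\,(s_k+\epsilon_k)^{q-2}\le\lambda_B+\|a_k\|\,\|u_k\|^{p-2}\le C.$$
Thus $\liminf s_k>0$, and $u>0$ in $B$.
\end{proof}

The following lemma will keep the two ends apart.

\begin{lem}\label{l:sep}
There exist $\delta>0$ and $\mu_0\ge0$, with $\mu_0=0$ if and only if $\int_\Omega a<0$, such that the following holds for all large $k$:
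\begin{enumerate}
\item Problem \eqref{Pk} has no non-negative solution with $0<\|u\|\le\delta$ and $\lambda=\mu_0(\|u\|+\epsilon_k)^{2-q}$. This is also true for $k=\infty$.
\item $\lambda_k^*>\mu_0\epsilon_k^{2-q}$.
\item If $\int_\Omega a<0$, all positive solutions of \eqref{Pk} close to $(0,0)$ have $\lambda<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\ge0$ be a nontrivial solution. Put $w=u/\|u\|$, $\mu=\lambda(\|u\|+\epsilon_k)^{q-2}$ and $\nu=\|u\|^{p-2}$. Then
$$-\Delta w=\mu b_k\Phi+\nu a_kw^{p-1},\quad\text{where } w\le\Phi:=\frac{(u+\epsilon_k)^{q-2}u}{(\|u\|+\epsilon_k)^{q-2}\|u\|}\le1.$$
Since $\max w=1$, estimates for the Neumann problem give $\|1-w\|\le C(|\mu|+\nu)$. Integrating the equation, we obtain
\begin{equation}\label{small}
\Big|\mu\int_\Omega b_k+\nu\int_\Omega a\Big|\le C_1(|\mu|+\nu)^2,
\end{equation}
with $C_1$ independent of $k$. The same argument, applied to the principal eigenfunction, gives $|\int_\Omega b_k|\le C_1\lambda_1(b_k)$.

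Let $\int_\Omega a<0$ and $\mu_0=0$. If $\mu=0$, then \eqref{small} bounds $\nu$ from below, which proves (1). If $\mu\ge0$, both terms on the left of \eqref{small} have the same sign. So $\mu+\nu$ is bounded from below for fixed $k$, which proves (3). Assertion (2) is obvious.

Let now $\int_\Omega a\ge0$, so that $\int_\Omega b<0$, and set $\mu_0=|\int_\Omega b|/(4C_1)$. For large $k$ we have $|\int_\Omega b_k|>2C_1\mu_0$. This gives (2), and shows that \eqref{small} fails for $\mu=\mu_0$ and small $\nu$, uniformly in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alt}]
We repeatedly use that a sequence of continua in a compact metric space has a subsequence converging to a continuum in the Hausdorff distance; cf. \cite{Wh}.

Suppose first that $\sup_{\mathcal D_k}(|\lambda|+\|u\|)\to\infty$. Given $R>0$, for large $k$ the component of $(\lambda_k^*,0)$ in $\mathcal D_k\cap\{|\lambda|+\|u\|\le R\}$ reaches the sphere $|\lambda|+\|u\|=R$. By Lemma \ref{l:lim}, a limit of these components is a continuum in $\mathcal S\cup\{(0,0)\}$ joining $(0,0)$ to this sphere. Taking the union over $R$, we obtain (ii).

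Otherwise, along a subsequence, the sets $\mathcal D_k$ are uniformly bounded, and so they contain $(0,0)$. We prove (i) in three steps.

{\it Step 1: separating the ends.} On $\mathcal D_k$ define
$$\theta_k(\lambda,u)=\begin{cases}(1-\|u\|/\delta)^+&\text{if }\lambda>\mu_0(\|u\|+\epsilon_k)^{2-q},\\ -(1-\|u\|/\delta)^+&\text{otherwise.}\end{cases}$$
By Lemma \ref{l:sep}, $\theta_k$ is continuous on $\mathcal D_k$, $\theta_k(0,0)=-1$ and $\theta_k(\lambda_k^*,0)=1$. Along a subsequence, the graphs of $\theta_k$ converge to a continuum in $\R\times C(\Ob)\times[-1,1]$ containing the points $O_\pm=(0,0,\pm1)$. By Lemmas \ref{l:lim} and \ref{l:sep}(1), each of its other points $(\lambda,u,\theta)$ satisfies
\begin{equation}\label{theta}
(\lambda,u)\in\mathcal S,\qquad\theta=\operatorname{sign}(\lambda-\mu_0\|u\|^{2-q})\,(1-\|u\|/\delta)^+.
\end{equation}

{\it Step 2: the loop.} By Zorn's lemma, this continuum has a subcontinuum $\Gamma$ which is minimal among those containing $O_+$ and $O_-$. Then $\Gamma\setminus\{O_+,O_-\}$ is connected. We recall the classical argument (cf. \cite{Al}).

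Assume that this set is the disjoint union of two non-empty relatively open sets $U$ and $V$. Then $U\cup\{O_+,O_-\}$ is a proper compact subset of $\Gamma$, so $O_+$ and $O_-$ lie in different components of it. It therefore splits into disjoint compact sets $U_\pm\ni O_\pm$. Likewise $V\cup\{O_+,O_-\}$ splits into $V_\pm\ni O_\pm$. The disjoint compact sets $U_+\cup V_+$ and $U_-\cup V_-$ cover $\Gamma$, which is absurd.

Let $\mathcal C$ be the projection of $\Gamma$ on $\R\times C(\Ob)$. It is compact, and $\mathcal L=\mathcal C\setminus\{(0,0)\}$ is a connected subset of $\mathcal S$. The relatively open sets
$$\mathcal E_\pm=\{(\lambda,u)\in\mathcal L:\|u\|<\delta,\ \pm(\lambda-\mu_0\|u\|^{2-q})>0\}$$
partition $\mathcal L\cap\{\|u\|<\delta\}$, by Lemma \ref{l:sep}(1). As $O_\pm$ are not isolated in $\Gamma$, \eqref{theta} shows that $(0,0)$ lies in the closure of both. Thus $\mathcal C$ is a loop.

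{\it Step 3: further properties.} If $\int_\Omega a<0$ then $\mu_0=0$, so $\mathcal E_\pm\subset\{\pm\lambda>0\}$. Being connected, $\mathcal L$ contains some $(0,u_0)$, and $u_0>0$ on $\Ob$ by the strong maximum principle and Hopf's lemma. If $\int_\Omega a\ge0$, then $\mathcal L$ lies in $\{\lambda\geq0\}$ and does not meet $\{\lambda=0\}$.

In both cases, by compactness, there is $\lambda_0>0$ such that no point of $\mathcal C$ has $|\lambda|\le\lambda_0$ and $\|u\|=\delta/2$. Hence $\mathcal L\cap\{\lambda\le\lambda_0\}$ is the disjoint union of two sets closed in $\mathcal L$, namely $F_1=\mathcal E_+\cap\{\lambda\le\lambda_0,\ \|u\|\le\delta/2\}$ and its complement $F_2$. Both accumulate at $(0,0)$. For $0<\lambda_*<\lambda_0$, each $F_i$ meets $\{\lambda=\lambda_*\}$. Indeed, otherwise $F_i\cap\{\lambda<\lambda_*\}$ would be a non-empty, proper, open and closed subset of $\mathcal L$. This provides two solutions for $\lambda=\lambda_*$. When $\int_\Omega a<0$, negative values of $\lambda$ are treated in the same way.
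\end{proof}

\section{Existence of loops: results and open questions}

It remains to exclude alternative (ii) of Theorem \ref{t:alt}. We first bound $\lambda$, as in \cite[Section 4]{RQU1}. Let $\overline B\subset\Omega$ be a ball on which $a,b\ge c_0>0$, and let $(\lambda,u)\in\mathcal S$ with $\lambda>0$. Green's formula gives
$$\int_B\big(c_0\lambda u^{q-1}+c_0u^{p-1}-\lambda_Bu\big)\varphi_B\le0.$$
Since $u>0$ in $B$, this forces $\lambda\le\Lambda$, where $\Lambda$ depends only on $B,c_0,p,q$. Negative values of $\lambda$ are bounded in the same way, using a ball in $\Omega^a_+\cap\Omega^b_-$. Hence, under $(H_0)$, we have $|\lambda|\le\Lambda$ on the set in (ii).

Next we observe that a single missing value of $\|u\|$ is enough, and that this property, unlike an {\it a priori} bound, is stable. For $K>0$, let $\mathcal G_K$ be the set of $a\in\mathcal A$ for which there exists $R>0$ such that no $u\ge0$ satisfying \eqref{ineq} has $\|u\|=R$.

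\begin{prop}\label{p:gap}
\strut
\begin{enumerate}
\item Assume \eqref{ab} and $(H_0)$. If $a\in\mathcal G_K$ for some $K\ge\Lambda\|b\|$, then the conclusions of Theorem \ref{t:loop} hold.
\item $\mathcal G_K$ is open. If $p<2^*$, it contains every $a\in\mathcal A$ satisfying $(A_1)$ or $(A_2)$, and it is dense in $\mathcal A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On the set in Theorem \ref{t:alt}(ii), $u$ satisfies \eqref{ineq} and $\|u\|$ takes every positive value. So (ii) is impossible.

(2) Let $a\in\mathcal G_K$, with corresponding value $R$. Suppose that $a_j\to a$, and that $u_j\geq0$ satisfies \eqref{ineq} with the weight $a_j$ and $\|u_j\|=R$. A subsequence of $(u_j)$ converges weakly in $W^{2,2N}(\Omega)$ and strongly in $C^1(\Ob)$. Its limit has norm $R$ and satisfies \eqref{ineq} with the weight $a$, a contradiction. So $\mathcal G_K$ is open.

The second assertion follows from Theorem \ref{t:bound}. Density follows since, by Sard's theorem, any smooth function satisfies $(A_2)$ after adding a suitable arbitrarily small constant.
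\end{proof}

\begin{proof}[Proof of Theorems \ref{t:loop} and \ref{t:gen}]
Theorem \ref{t:loop} is immediate from Proposition \ref{p:gap}. So is Theorem \ref{t:gen}(1), with $\mathcal G=\bigcap_{K\in\mathbb N}\mathcal G_K$, by Baire's theorem.

For Theorem \ref{t:gen}(2) we may discard the closed nowhere dense set on which $\int_\Omega a=0$ or $\int_\Omega b=0$. The remaining pairs satisfying \eqref{ab} and $(H_0)$ form an open set $\mathcal V$, on which $\Lambda\|b\|$ can be taken locally bounded. Let $\mathcal W\subset\mathcal V$ be non-empty and open, with $\Lambda\|b\|\le K$ on $\mathcal W$. By Proposition \ref{p:gap}, the set $\{(a,b)\in\mathcal W:a\in\mathcal G_K\}$ is open and dense in $\mathcal W$, and the conclusions of Theorem \ref{t:loop} hold on it. The proof is complete.
\end{proof}

\subsection{Remarks and open questions}\label{ss:rem}
\strut
\begin{enumerate}
\item A loop is topologically nontrivial. Set $\theta=\pm(1-\|u\|/\delta)$ on its two ends and $\theta=0$ on the rest of $\mathcal C\setminus\{(0,0)\}$. Then $e^{i\pi\theta}$ extends continuously to $\mathcal C$. It has no continuous logarithm, because $\mathcal C\setminus\{(0,0)\}$ is connected and $\theta$ has the two limits $\pm1$ at $(0,0)$.
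\item We have not decided whether a loop exists for {\it all} continuous weights satisfying \eqref{ab} and $(H_0)$ when $p<2^*$. By Theorem \ref{t:sharp}(2), this cannot be proved by bounding all solutions. By Theorem \ref{t:alt}, a counterexample would have an unbounded connected set of solutions issuing from $(0,0)$, with $\lambda$ bounded.
\item After the normalization $\int_\Omega b\le0$, the only combination of signs of the integrals covered neither by \eqref{ab} nor by Theorem \ref{t:sharp}(3) is $\int_\Omega a=\int_\Omega b=0$. We leave this case open.
\end{enumerate}

\end{document}
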